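# The moduli space of all genus-zero N-extended super-Riemann surfaces with tubes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barron gave explicit coordinates on the moduli space of those $N=2$ surfaces with tubes whose underlying surface is the standard super-Riemann sphere. We give a unique explicit normal form for every genus-zero super-Riemann surface with tubes, for every $N$. For $N=2$ the full moduli space is $\mathbb Z\times S^2K(n)$, where $S^2K(n)$ is Barron's space. In general it is a disjoint union of explicit cells indexed by $\mathbb Z^{\lfloor N/2\rfloor}$, each contained in a holomorphic chart. Global coordinates exist exactly when $N\le2$. In arbitrary genus we give a normal form relative to the underlying curve and bundle.

## 1. Previous results

Huang [Hu] parametrized Riemann spheres with tubes. Barron [B1] treated $N=1$, using the uniformization theorem of Crane and Rabin [CR].

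The main result of [B2] (Theorems 8.1 and 8.2) identifies the moduli space of **standard** $N=2$ super-Riemann spheres with $1+n$ tubes with an explicit set $S^2K(n)$. This set records the punctures and the exponential coordinates of the tubes. That paper conjectures that every genus-zero $N=2$ surface is standard.

Barron later exhibited a family of inequivalent spheres indexed by $d\in\mathbb Z$ [B3] and computed their automorphism groups [B4]. Both papers present this as preparation for describing the entire moduli space with tubes.

The arXiv version of [B3] also asserts that this family is exhaustive. Over a Grassmann algebra it is not: for $|d|\ge3$ there are $h^1(\mathcal O(1+d)\oplus\mathcal O(1-d))=|d|-2$ odd deformation parameters. Ott and Voronov [OV] study these deformations for $1|1$-dimensional curves, which are equivalent to $N=2$ surfaces by [DRS]. We use no classification of closed super-Riemann surfaces.

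For general $N$, Vaintrob [V] studied moduli of supercurves and the infinitesimal action of superconformal algebras on them. Heluani [He] studied the groups of coordinate changes. To our knowledge, the full genus-zero moduli space with tubes has not previously been parametrized for any $N\ge2$.

We borrow three ideas:

- regluing a disc, as in Virasoro uniformization [Ko, BS];
- spectral flow [SS], which is known in $N=2$ string theory to change the instanton number [KL];
- the Birkhoff cells of a loop group [PS, Ch. 8].

## 2. Definitions and results

### Surfaces with tubes

Fix $N\ge1$ and put $r=\lfloor N/2\rfloor$. Let $\Lambda=\mathbb C\oplus\mathfrak m$ be a finite-dimensional local supercommutative algebra, such as a Grassmann algebra $\Lambda_L$. Our formulas are natural in $\Lambda$. The results therefore also hold over $\Lambda_\infty=\bigcup\Lambda_L$, with the convention that each object is defined over some $\Lambda_L$.

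Let $\mathbb A$ be $\mathbb C^{1|N}$ over $\Lambda$, with coordinates $(z,\theta)$. Let $\mathcal D$ be the distribution spanned by $D_a=\partial_{\theta_a}+\theta_a\partial_z$. An invertible map $(Z,\Theta)$ preserves $\mathcal D$ exactly when

$$D_aZ=\sum_b\Theta_bD_a\Theta_b\qquad(1\le a\le N).\tag{1}$$

Modulo $\mathfrak m$, write $Z=h(z)+\frac12\theta^t\beta(z)\theta+O(\theta^4)$ with $\beta$ skew, and $\Theta=G(z)\theta+O(\theta^3)$. Then (1) gives $h'+\beta=G^tG$. Hence $\beta=0$ and $G^tG=h'$. We call $c=(h,G)$ the *symbol* of the map.

A map is *superconformal* if it satisfies (1) and, when $N=2r$, the orientation condition $\det G=(h')^r$. For $N=2$ this is the notion in [B2, §11].

A *surface* is a $\Lambda$-ringed space on a compact connected Riemann surface $C$, with a superconformal atlas. A *tube* at $p\in C$ is a germ of a chart whose underlying map sends $p$ to $0$. Its puncture is the preimage of the origin.

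Let $\mathcal M_g^N(n)$, for $n\ge0$, be the set of isomorphism classes of genus-$g$ surfaces with tubes $\tau_0,\dots,\tau_n$ at distinct points $p_0,\dots,p_n$. Such an object has no nontrivial automorphism, because an automorphism is the identity near $p_0$.

### The parameters

For an even series $f=\sum f_{m,J}z^m\theta^J$, where $J\subset\{1,\dots,N\}$ and $f_{m,J}\in\Lambda$, put

$$K_f=f\partial_z+\tfrac12\sum_a(D_af)D_a,\qquad e_f=\exp(K_f)(z,\theta).$$

Define the following sets. The formal exponentials exist by Lemma 6.

- $\mathcal W$ consists of the even formal series supported on $m+|J|\ge3$ for which $e_f$ converges on a punctured disc. Negative $m$ are allowed; they occur only for $N\ge4$.
- $\mathcal H$ consists of the even formal series supported on $m\ge0$, $2m+|J|\ge3$, for which $e_f$ converges near $0$.
- $\mathsf G$ consists of the $M\in GL_N(\Lambda_{\bar0})$ such that $M^tM=\kappa$ is scalar and, if $N=2r$, $\det M=\kappa^r$. Put $\ell_M=(\kappa z,M\theta)$.
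- $\mathcal P_n=\mathrm{Conf}_n\times(\mathsf G\times\mathcal H)^n$, where $\mathrm{Conf}_n$ is the set of $n$-tuples of $\Lambda$-points of $\mathbb A$ with distinct bodies.

Any pair $c=(h,G)$ with $G^tG=h'\ne0$, satisfying the orientation condition, has a superconformal *lift* (Lemma 5):

$$\hat c=\Bigl(h(z),\ (1-\theta^tG^{-1}G'\theta)^{-1/2}\,G\theta\Bigr).\tag{2}$$

Put $\theta_j^\pm=(\theta_{2j-1}\pm i\theta_{2j})/\sqrt2$. The words "diagonal" and "triangular" refer to the ordered basis

$$\theta_1^+,\dots,\theta_r^+,(\theta_N),\theta_r^-,\dots,\theta_1^-,$$

where $\theta_N$ is present only for odd $N$. The upper triangular elements of $SO_N$ form a Borel subgroup.

For $\lambda\in\mathbb Z^r$, let $z^\lambda\in SO_N$ multiply $\theta_j^\pm$ by $z^{\pm\lambda_j}$. Put $s_\lambda=(z,z^\lambda)$. The *spectral flow* is $\sigma_\lambda=\hat s_\lambda$.

For $f\in\mathcal W$, let $\theta^tA_f(z)\theta$, with $A_f$ skew, be the $\theta$-quadratic part of $f$ modulo $\mathfrak m$. Define

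$$\mathcal W_\lambda=\{f\in\mathcal W:\ z^\lambda A_fz^{-\lambda}\text{ has no pole and is strictly upper triangular at }0\}.$$

This imposes finitely many linear conditions on the bodies of the coefficients of $f$. Since $A_f(0)=0$, we have $\mathcal W_0=\mathcal W$.

Now take a copy of $\mathbb A$ with coordinates $(y,\eta)$, and put

$$\iota=(1/y,\ i\eta/y),\qquad t_q=(y-y_q-\eta^t\eta_q,\ \eta-\eta_q)\quad\text{for }q=(y_q,\eta_q).$$

Given $\lambda$, $f\in\mathcal W$ and $\pi=(q_i,M_i,f_i)_{i=1}^n\in\mathcal P_n$, let $\Sigma(\lambda,f,\pi)$ be this copy of $\mathbb A$, completed by a disc glued in at infinity by the map $\tau_0$ below. Its tubes are

$$\tau_0=\sigma_\lambda\circ e_f\circ\iota,\qquad \tau_i=\ell_{M_i}\circ e_{f_i}\circ t_{q_i}\quad(1\le i\le n).$$

The standard sphere with its standard tube is $S=\Sigma(0,0)$.

### Genus zero

**Theorem 1.** Let $N\ge1$ and $n\ge0$.

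**(a)** The map
$$\Sigma:\ \bigsqcup_{\lambda\in\mathbb Z^r}\mathcal W_\lambda\times\mathcal P_n\ \longrightarrow\ \mathcal M_0^N(n)$$
is a bijection.

**(b)** In this normal form, the underlying closed surface is isomorphic to the standard sphere if and only if $\lambda=0$ and $f$ has no pole.

**(c)** For each $\lambda$, the map $\Sigma(\lambda,\cdot,\cdot)$ is injective on all of $\mathcal W\times\mathcal P_n$. Let $\mathcal U_\lambda$ be its image. In any holomorphic family $(X_t)$, the set $\{t:X_t\in\mathcal U_\lambda\}$ is open, and on it all coefficients of $(f,\pi)$ are holomorphic in $t$.

Here a holomorphic family is a proper holomorphic submersion over a complex manifold, with a relative superconformal atlas and tubes whose coefficients are holomorphic in $(t,z)$.

**Corollary 2.** For $N=2$, regluing the outgoing tube by $\sigma_d=(z,z^d\theta^+,z^{-d}\theta^-)$ gives a bijection
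$$\mathbb Z\times S^2K(n)\ \cong\ \mathcal M_0^2(n).$$

Thus the main theorem of [B2] describes the piece $d=0$. Although the odd deformations and automorphisms of the closed surfaces vary with $d$, all the pieces with tubes have the same coordinates.

For $N\ge4$ there are nonstandard surfaces even with $\lambda=0$ and $\Lambda=\mathbb C$. An example is given by $f=z^{-1}\theta_1\theta_2\theta_3\theta_4$.

For $N\le2$ the charts $\mathcal U_\lambda$ are disjoint and give global coordinates. This range is sharp.

**Proposition 3.** For $N\ge3$ and all $g,n$, the functions $\mathcal M_g^N(n)\to\mathbb C$ that are holomorphic in families do not separate points.

### Arbitrary genus

Replacing transition maps and tubes by their symbols gives the *reduction* of a surface with tubes. It is a *classical datum* $x$, consisting of:

- a curve $C$;
- a rank-$N$ bundle $E$, locally spanned by the $\theta_a$, with a nondegenerate symmetric form $E\otimes E\to\Omega_C$, oriented if $N$ is even;
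- at each $p_i$, germs of a coordinate $z$ and of a frame with $\langle\theta_a,\theta_b\rangle=\delta_{ab}\,dz$, oriented if $N$ is even.

Conversely, gluing with the lifts (2) gives a surface with tubes $\hat x$ whose reduction is $x$.

Put $P=\{p_0,\dots,p_n\}$ and $\mathcal E_k=\bigwedge^kE\otimes T_C$. Expand sections of $\mathcal E_k$ at $p_i$ in the terms $z^m\theta^J\partial_z$, and order the triples $(m,i,J)$ with $|J|=k$ lexicographically. Call a triple a *gap* if it is not the first nonzero term of any section in $H^0(C,\mathcal E_k(*P))$. Here $*P$ allows arbitrary poles on $P$.

Let $\mathfrak g$ be the space of tuples $(f_0,\dots,f_n)$ of even meromorphic germs with $f_i\equiv O(\theta^4)$ modulo $\mathfrak m$. Let $\mathfrak w(x)\subset\mathfrak g$ be the subspace supported on gaps.

**Theorem 4.** Let $x$ be a classical datum of any genus. Every surface with tubes whose reduction is isomorphic to $x$ is obtained, up to isomorphism, by regluing the tubes of $\hat x$ by $(e_{w_0},\dots,e_{w_n})$ for exactly one $w\in\mathfrak w(x)$.

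## 3. Local lemmas

**Lemma 5.** The map (2) is superconformal with symbol $c$, and $c\mapsto\hat c$ respects composition.

*Proof.* Consider a map $(h,uG\theta)$, where $u=1+O(\theta^2)$ is even with complex coefficients. Put $\xi=G\theta$. Since $\xi_b^2=0$,

$$\sum_b\Theta_bD_a\Theta_b=u^2\sum_b\xi_b(G_{ba}+\theta_a\xi_b')=u^2h'\,(1-\theta^tG^{-1}G'\theta)\,\theta_a .$$

Also $D_ah=h'\theta_a$. Let $u_0$ be the factor in (2). Then (1) is equivalent to $(u^2-u_0^2)\theta_a=0$ for all $a$. Since $u+u_0$ is invertible, this means $u\theta=u_0\theta$.

Thus $\hat c$ is the only superconformal map of this shape with symbol $c$. Maps of this shape are closed under composition, so lifting respects composition. ∎

An even vector field $Y$ can be written uniquely as $f\partial_z+\sum g_aD_a$, with

$$g_a=Y\theta_a,\qquad f=Yz-\sum_a(Y\theta_a)\theta_a.\tag{3}$$

Modulo $\mathcal D$ we have $[D_a,Y]\equiv(D_af-2g_a)\partial_z$. So the even fields preserving $\mathcal D$ are exactly the $K_f$. Computing modulo $\mathcal D$ gives $[K_f,K_g]=K_{\{f,g\}}$, where

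$$\{f,g\}=fg'-f'g+\tfrac12\sum_a(D_af)(D_ag).$$

We use three decreasing multiplicative filtrations $F^\bullet$, defined by the following values.

| Filtration | $\mathfrak m$ | $z$ | $\theta_a$ | Ring |
|---|---|---|---|---|
| order | 3 | 0 | 1 | holomorphic or meromorphic functions |
| degree | 0 | 1 | 1 | $\Lambda((z))[\theta]$ |
| weight | 0 | 2 | 1 | $\Lambda[[z]][\theta]$ |

The first filtration is finite, and the other two are complete. In each, $\partial_z$ lowers the filtration by at most 2, while $\partial_{\theta_a}$ and $D_a$ lower it by at most 1. Hence

$$\{F^{j+2},F^{k+2}\}\subset F^{j+k+2}.\tag{4}$$

**Lemma 6.** For each filtration, $f\mapsto e_f$ is a bijection from the even part of $F^3$ onto the group of superconformal maps with $Z-z\in F^3$ and $\Theta_a-\theta_a\in F^2$. For the order filtration these are the maps with trivial symbol, and both directions of the bijection are given by finite sums.

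*Proof.* If $f\in F^3$, then $K_f$ raises the filtration. Moreover $K_fz\in F^3$ and $K_f\theta_a\in F^2$. So $\exp K_f$ is an automorphism of the stated form, and it preserves $\mathcal D$.

Conversely, let $\phi$ have that form. By Taylor's formula, $\phi^*-1$ raises the filtration. Thus $Y=\log\phi^*$ is an even derivation with $Yz\in F^3$ and $Y\theta_a\in F^2$. The operator $\operatorname{ad}Y=\log\operatorname{Ad}\phi^*$ preserves $\mathcal D$, so $Y=K_f$. By (3), $f\in F^3$.

These maps form a group by (4) and the Baker–Campbell–Hausdorff formula. The statement about trivial symbols follows from $\beta=0$ in §2. ∎

**Lemma 7.** Let $\mathfrak l=\mathfrak l^1\supset\mathfrak l^2\supset\cdots$ be a complex Lie algebra with a finite filtration such that $[\mathfrak l^j,\mathfrak l^k]\subset\mathfrak l^{j+k}$. Let $\mathfrak w,\mathfrak a$ be subspaces with $\operatorname{gr}\mathfrak l=\operatorname{gr}\mathfrak w\oplus\operatorname{gr}\mathfrak a$. Then every element of $\exp\mathfrak l$ is uniquely $\exp w\exp a$ with $w\in\mathfrak w$ and $a\in\mathfrak a$. The same holds in the opposite order.

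*Proof.* Put $B(w,a)=\log(\exp w\exp a)$. For $\delta\in\mathfrak w\cap\mathfrak l^j$ and $\epsilon\in\mathfrak a\cap\mathfrak l^j$,

$$B(w+\delta,a+\epsilon)\equiv B(w,a)+\delta+\epsilon\pmod{\mathfrak l^{j+1}}.$$

So a solution of $B(w,a)=b$ modulo $\mathfrak l^j$ can be corrected to a solution modulo $\mathfrak l^{j+1}$. Likewise, two exact solutions that agree modulo $\mathfrak l^j$ agree modulo $\mathfrak l^{j+1}$. Induct on $j$. ∎

**Regluing.** Let $\mathcal L$ consist of the germs of superconformal maps on a punctured disc whose components are meromorphic at $0$, and whose $h$ extends to a local biholomorphism fixing $0$. By Lemmas 5 and 6, each element is uniquely $\hat c\circ e_f$, with $c$ and $f$ meromorphic and $f$ of order at least 3. In particular, $\mathcal L$ is a group.

The group $\mathcal L^{n+1}$ acts on $\mathcal M_g^N(n)$. To apply $(\gamma_i)$, remove each $p_i$, glue in a disc by $\gamma_i\circ\tau_i$, and take that map as the new tube. Symbols act on classical data in the same way, and reduction is equivariant.

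An isomorphism of surfaces with tubes is the same as an isomorphism away from the $p_i$ that matches the punctured germs $\tau_i$.

## 4. Proof of Theorem 4

**Step 1: a vanishing statement.** Let $\mathfrak n^j$, for $j\ge1$, be the sheaf on $C$ of fields $K_f$ on $\hat x$ such that $f$ has order at least $j+2$, with poles allowed on $P$.

This is independent of the chart of $\hat x$. Indeed, the transition maps have complex coefficients, and modulo $\mathcal D$ we have $K_f\equiv f\partial_z$ and $\partial_z\equiv(h'+O(\theta^2))\partial_Z$. The same formulas give

$$\mathfrak n^j/\mathfrak n^{j+1}\cong\bigoplus_{3s+k=j+2}(\mathfrak m^s/\mathfrak m^{s+1})_{k\bmod2}\otimes\mathcal E_k(*P).\tag{5}$$

Since $P$ is nonempty,

$$H^1(C,\mathcal E_k(*P))=\varinjlim_l H^1(C,\mathcal E_k(lP))=0.$$

Induction along the finite filtration gives $H^1(C,\mathfrak n^j)=0$. The sheaf of groups $\exp\mathfrak n^1$ has a finite central series with quotients (5). So the exact sequence of nonabelian cohomology shows that $H^1(C,\exp\mathfrak n^1)$ is a single point.

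**Step 2: transitivity.** Let $X$ have reduction $x$. Each chart of $X$ determines a coordinate and frame for $x$, and hence a chart of $\hat x$. Matching these charts gives local isomorphisms $\hat x\to X$. Near $p_i$ we use the tube charts.

The discrepancies on overlaps have trivial symbol. By Lemma 6 they form a cocycle in $\exp\mathfrak n^1$, which is a coboundary by Step 1. Correcting the local isomorphisms gives an isomorphism over $C\setminus P$. In the tube charts it equals $e_{b_i}$ for some $b\in\mathfrak g$. Thus $X\cong e_b\cdot\hat x$.

**Step 3: the stabilizer.** Embed $\mathfrak a=H^0(C,\mathfrak n^1)$ in $\mathfrak g$ by expansion at the tubes. We have $e_b\cdot\hat x\cong\hat x$ exactly when some automorphism $\psi$ of $\hat x$ over $C\setminus P$ equals $e_{b_i}$ in the $i$-th tube, for every $i$.

Such a $\psi$ has trivial symbol near $p_0$, hence everywhere. Its logarithm is then an element of $\mathfrak a$ with expansions $b_i$. Conversely, every element of $\mathfrak a$ exponentiates to such a $\psi$. So the classes with reduction $x$ form the coset space $\exp\mathfrak g/\exp\mathfrak a$.

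**Step 4: the slice.** Fix $k$. We claim that every tuple of meromorphic germs of $\mathcal E_k$ at $P$ is uniquely the sum of a section in $H^0(C,\mathcal E_k(*P))$ and a tuple supported on gaps.

Uniqueness follows from the definition of a gap. For existence, note that $H^0(C,\mathcal E_k(-lP))=0$ for large $l$. Hence only finitely many non-gaps have $m$ above any given bound. We remove them from the tuple one at a time, in increasing order, by subtracting global sections. This proves the claim.

Filter $\mathfrak g$ by order, as in Step 1. By the identity theorem, the induced filtration on $\mathfrak a$ is $H^0(C,\mathfrak n^j)$. By Step 1, its graded pieces are the spaces of global sections of (5). The claim therefore gives

$$\operatorname{gr}\mathfrak g=\operatorname{gr}\mathfrak w(x)\oplus\operatorname{gr}\mathfrak a.$$

By Lemma 7, each coset contains $e_w$ for exactly one $w\in\mathfrak w(x)$. ∎

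**The standard sphere.** Let $x_0$ be the reduction of $S$. Since $\iota$ is the lift of its own symbol, $\hat x_0=S$.

Under $\iota$ we have $y=1/z$ and $\eta=-i\theta/z$. By (3), $\partial_y\equiv-z^2\partial_z$ modulo $\mathcal D$. So the generating function $y^l\eta^J$ of a contact field becomes

$$-(-i)^{|J|}z^{2-l-|J|}\theta^J.$$

As $l$ runs over the nonnegative integers, this gives every monomial of degree at most 2. Thus for $x_0$,

$$\mathfrak a=\{b\in\mathfrak g:\text{all terms have degree}\le2\},\qquad
\mathfrak w(x_0)=\{b\in\mathfrak g:\text{all terms have degree}\ge3\}.\tag{6}$$

## 5. Classical data in genus zero

Put $\mathbb O=\mathbb C\{z\}$, $\mathbb K=\mathbb O[z^{-1}]$ and $H=SO_N$. Let $U\subset H(\mathbb C)$ be the upper unitriangular subgroup. Define

$$H^-=H(\mathbb C[z^{-1}]),\qquad H_l=\{R\in H(\mathbb O):R\equiv1\bmod z^l\},$$

$$\mathcal I=\{R\in H(\mathbb O):R(0)\in U\},\qquad U_\lambda=H_1\cap z^{-\lambda}\mathcal Iz^\lambda.$$

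We use Grothendieck's theorem [Gr]: a holomorphic principal bundle on $\mathbb P^1$ with connected reductive structure group reduces to a maximal torus. The next lemma is the Birkhoff decomposition (compare [PS, Ch. 8]). We include a proof for convergent germs.

**Lemma 8.** Every coset in $H(\mathbb K)/H^-$ has a representative $z^\lambda R$ for exactly one $\lambda\in\mathbb Z^r$ and one $R\in U_\lambda$.

*Proof.* Use $\gamma\in H(\mathbb K)$ as a transition function on $\mathbb P^1$. Grothendieck's theorem gives $\gamma=\gamma_+z^\mu\gamma_-$, with $\gamma_+\in H(\mathbb O)$ and $\gamma_-$ entire in $z^{-1}$. The factor $\gamma_-$ is meromorphic at $0$, so it lies in $H^-$.

The group

$$Q_\mu=\{t\in H(\mathbb C):z^{-\mu}tz^\mu\in H^-\}$$

is parabolic and contains the diagonal torus. The Bruhat decomposition gives $H(\mathbb C)=\bigcup_vUvQ_\mu$, where $v$ runs over Weyl group representatives. Hence $\gamma\in\mathcal Iz^\lambda H^-$ for some $\lambda=v\mu$.

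Choose $l$ so large that $z^{-\lambda}H_lz^\lambda\subset H_1$. The group $\mathcal I/H_l$ is unipotent. Its Lie algebra has a basis of elements $z^m\xi$, where $\xi$ is a root vector or belongs to a basis of the Cartan subalgebra. It is positively graded by $Nm+\operatorname{ht}\xi$.

Write $z^{-\lambda}(z^m\xi)z^\lambda=z^{m'}\xi$, and divide the basis according to whether $m'\ge1$ or $m'\le0$. By Lemma 7, each element of $\mathcal I$ equals $k\exp w\exp a$, where $k\in H_l$ and $w,a$ lie in the two respective spans.

Then $z^{-\lambda}k\exp(w)z^\lambda\in U_\lambda$. The matrix $z^{-\lambda}\exp(a)z^\lambda$ is entire in $z^{-1}$ and meromorphic at $0$, so it lies in $H^-$. Therefore

$$\mathcal Iz^\lambda H^-=z^\lambda U_\lambda H^-,$$

which proves existence.

If the double cosets for $\lambda$ and $\mu$ meet, then $z^{\mu-\lambda}\in H_1H^-$. So $z^{\mu-\lambda}$ defines the trivial vector bundle, and $\mu=\lambda$. Finally, $R$ is unique because $H_1\cap H^-=\{1\}$. ∎

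Let $\mathcal A_\lambda$ be the set of $A\in z\operatorname{Mat}_N\mathbb C[[z]]$ such that $z^\lambda Az^{-\lambda}$ has no pole and is strictly upper triangular at $0$. It is defined by lower bounds on the vanishing orders of the entries. We use these immediate properties:

- It is a $z$-adically closed $\mathbb C[[z]]$-module, closed under matrix products.
- It is stable under $z\partial_z$ and under changes of the coordinate $z$ fixing $0$.
- It contains every diagonal matrix vanishing at $0$.
- $U_\lambda=H(\mathbb O)\cap(1+\mathcal A_\lambda)$.

Let $\mathcal C_\lambda$ be the set of holomorphic symbols $(h,G)$ with $h=z+O(z^3)$ and $G\in1+\mathcal A_\lambda$. Then $\mathcal C_\lambda\subset\mathcal C_0$, and for $\mathcal C_0$ the condition on $G$ is just $G(0)=1$.

**Lemma 9.** Every genus-zero classical datum with one tube is isomorphic to $s_\lambda c\cdot x_0$ for exactly one $\lambda$ and one $c\in\mathcal C_\lambda$. We have $\lambda=0$ if and only if $E(1)$ is trivial.

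*Proof.* There is a unique isomorphism $y:C\to\mathbb P^1$ such that $y(p_0)=\infty$ and the tube coordinate is $h(1/y)$ with $h=z+O(z^3)$. Thus $h$ is an invariant. Choose $\sqrt{h'}$ with value 1 at $0$.

The form on $E(1)$ takes values in $\Omega(2\infty)=\mathcal O\,dy$. This orthogonal bundle is orientable because $\mathbb P^1$ is simply connected. By Grothendieck's theorem, it has an orthonormal frame $\eta$ over $\mathbb C$ that is meromorphic at infinity.

The tube frame is then $\sqrt{h'}\,\gamma\cdot(i\eta/y)$ with $\gamma\in O_N(\mathbb K)$. After changing the sign of one $\eta_a$ if necessary, $\gamma\in H(\mathbb K)$. Two such frames $\eta$ differ by an element of $H^-$. So the data with invariant $h$ are the $(h,\sqrt{h'}\gamma)\cdot x_0$, and they are classified by $\gamma\in H(\mathbb K)/H^-$.

The elements of $\mathcal C_\lambda$ with first component $h$ are the $c=(h,\sqrt{h'}R)$ with $R\in U_\lambda$. For these,

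$$s_\lambda c=\bigl(h,\ \sqrt{h'}\,z^\lambda\,(h/z)^\lambda R\bigr).$$

Since $(h/z)^\lambda\in U_\lambda$, Lemma 8 proves the first assertion.

Finally, $z^\lambda U_\lambda\subset H(\mathbb O)z^\lambda$. So $E(1)$ is $\bigoplus_j(\mathcal O(\lambda_j)\oplus\mathcal O(-\lambda_j))$, with an extra summand $\mathcal O$ if $N$ is odd. ∎

## 6. Proof of Theorem 1

**Lemma 10.** The equation $e_f=\hat c\circ e_w$ defines a bijection between $f\in\mathcal W_\lambda$ and pairs $(c,w)\in\mathcal C_\lambda\times\mathfrak w(x_0)$.

*Proof.* First let $\lambda=0$. By Lemma 6 for the degree filtration, $\{e_f:f\in\mathcal W\}$ is the subgroup of $\mathcal L$ defined by $\deg(Z-z)\ge3$ and $\deg(\Theta-\theta)\ge2$. The symbols of its elements lie in $\mathcal C_0$. By (2), it contains the lift of every element of $\mathcal C_0$.

An element of this group has trivial symbol exactly when its logarithm is $K_w$ with $w\in\mathfrak g$ and $\deg w\ge3$. By (6), this means $w\in\mathfrak w(x_0)$. This proves the case $\lambda=0$.

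For general $\lambda$, let $(h,G)$ be the symbol of $e_f$. It remains to show that

$$A_f\in\mathcal A_\lambda\iff G\in1+\mathcal A_\lambda.$$

Modulo $\mathfrak m$, write $f=v(z)+\theta^tA_f\theta+O(\theta^4)$, so that $v=O(z^3)$. For a matrix $B(z)$, modulo $\mathfrak m$ and $\theta^3$, we have $K_f(B\theta)=(LB)\theta$, where

$$LB=vB'+B\bigl(\tfrac12v'+A_f\bigr).$$

Consequently $(\exp L)B=(B\circ h)G$.

If $A_f\in\mathcal A_\lambda$, then $L$ maps $\mathbb C1+\mathcal A_\lambda$ into $\mathcal A_\lambda$. Hence $G=(\exp L)1\in1+\mathcal A_\lambda$.

Conversely, if $G\in1+\mathcal A_\lambda$, then $\exp L-1$ maps $\mathbb C1+\mathcal A_\lambda$ into $\mathcal A_\lambda$. So does $L=\log\exp L$, as the series converges $z$-adically. Hence $A_f=L1-\frac12v'\in\mathcal A_\lambda$. ∎

**Proof of (a).** First let $n=0$. By Lemma 9, the reduction of $X$ is $s_\lambda c\cdot x_0$ for unique $\lambda$ and $c\in\mathcal C_\lambda$. Then $(\sigma_\lambda\hat c)^{-1}\cdot X$ has reduction $x_0$. By Theorem 4 it equals $e_w\cdot S$ for a unique $w\in\mathfrak w(x_0)$. By Lemma 10, $X=\sigma_\lambda e_f\cdot S$ for unique $\lambda$ and $f\in\mathcal W_\lambda$.

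Now let $n\ge1$, and forget the last $n$ tubes. The isomorphism to the one-tube normal form is unique, so it identifies $X\setminus p_0$ canonically with $\mathbb A$. The remaining punctures give a point $(q_i)\in\mathrm{Conf}_n$. Each $\phi=\tau_i\circ t_{q_i}^{-1}$ is an arbitrary superconformal germ fixing the origin.

It remains to factor such a germ $\phi=(Z,\Theta)$. Use the weight filtration. The weight-zero part of (1) shows that $Z$ has no term of weight 1. The weight-one part, computed as in §2, gives

$$Z\in\kappa z+F^3,\qquad\Theta\in M\theta+F^2,\qquad M^tM=\kappa.$$

If $N=2r$, then $\det M/\kappa^r$ has square 1 and body 1, so it equals 1. Thus $M\in\mathsf G$. By Lemma 6, $\ell_M^{-1}\circ\phi=e_{f_i}$ for a unique $f_i\in\mathcal H$. ∎

**Proof of (b).** We may assume $n=0$. If $\lambda=0$ and $f$ has no pole, then $e_f$ is a holomorphic change of chart. So the closed surface is the standard sphere.

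Conversely, suppose the closed surface is standard. Then $E(1)$ is trivial, so $\lambda=0$. Write $e_f=\hat c\,e_w$. Since $\hat c$ is holomorphic, there is an isomorphism of closed surfaces from $S$ to $e_w\cdot S$.

Its symbol is an automorphism of $x_0$ with the tube forgotten, and this automorphism lifts by Lemma 5. Composing with the inverse of the lift, we may assume the symbol is trivial. In the tube charts the isomorphism is then $e_b$, with $b\in\mathfrak g$ holomorphic. Thus $e_w\cdot S\cong e_b\cdot S$ as surfaces with a tube.

By (6), Lemma 7 applies to the holomorphic parts of $\mathfrak g$, $\mathfrak w(x_0)$ and $\mathfrak a$. It gives $e_b=e_{w'}e_a$, with $w'\in\mathfrak w(x_0)$ holomorphic and $a\in\mathfrak a$. By Theorem 4, $w=w'$. So $e_f$ has no pole, and taking its logarithm shows that $f$ has none. ∎

**Proof of (c).** Regluing by $\sigma_\lambda$ is invertible and preserves holomorphic families. So we may assume $\lambda=0$. Injectivity then follows from (a). By Lemma 9, $\mathcal U_0$ is the locus where $E(1)$ is trivial.

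Let $X_{t_0}\in\mathcal U_0$. A holomorphic family of mutually isomorphic compact complex manifolds is locally trivial [FG]. So, on a neighbourhood $T$ of $t_0$, the family of curves is $T\times\mathbb P^1$ with $p_0=\infty$.

Since $H^1(\mathbb P^1,\mathcal O)=0$, cohomology and base change extends a frame of $E(1)$ from the fibre at $t_0$ to nearby fibres. This proves openness.

Normalize $y$ as in Lemma 9, and normalize the frame by $G_t(0)=1$. Both normalizations are holomorphic in $t$. The frame is orthonormal, because its Gram matrix is constant on each fibre and is the identity at infinity. Hence $c_t$ is holomorphic in $(t,z)$. After regluing by $\hat c_t^{-1}$, the one-tube family has constant reduction $x_0$.

Apply Steps 1 and 2 of §4 to sheaves of germs along $\{t_0\}\times\mathbb P^1$. The required cohomology groups are finite sums of copies of

$$\varinjlim_l\,\bigl(R^1\mathrm{pr}_{T*}\mathcal O(l)\bigr)_{t_0}=0.$$

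We obtain an isomorphism of families $X_t\cong e_{b_t}\cdot S$, where $z^lb_t$ is holomorphic in $(t,z)$ for some $l$.

The splitting (6) into degrees $\le2$ and $\ge3$ preserves this class of germs. Lemma 7 therefore gives $e_{b_t}=e_{w_t}e_{a_t}$, with $w_t$ and $a_t$ in the same class.

Thus $e_{f_t}=\hat c_te_{w_t}$ is holomorphic in $t$, and so is the identification of $X_t\setminus p_0$ with $\mathbb A$. It follows that the points $q_i$, the matrices $M_i$ and the germs $e_{f_i}$ are holomorphic in $t$. Each coefficient of a logarithm in Lemma 6, for the degree or weight filtration, is a polynomial in finitely many coefficients of the map. This completes the proof. ∎

**Proof of Corollary 2.** For $N=2$, the matrix $A_f$ is diagonal and vanishes at $0$. Hence $\mathcal W_d=\mathcal W$ for all $d$. The square-root factor in (2) has no effect, because terms cubic in $\theta$ vanish. So $\sigma_d$ has the stated form.

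No element of $\mathcal W$ has a pole, since $|J|\le2$. By Theorem 1(b), the piece $d=0$ is exactly the moduli space of standard spheres with tubes. This is $S^2K(n)$ by [B2, Theorems 8.1 and 8.2]. By Theorem 1(a), its translates under the $\sigma_d$ are disjoint and cover $\mathcal M_0^2(n)$. ∎

## 7. Proof of Proposition 3

Choose $Y\in\mathcal M_g^N(n+1)$, and let $\lambda=(1,0,\dots,0)$. For $t\in SO_N(\mathbb C)$, reglue the last tube of $Y$ by $\sigma_\lambda\circ\ell_t$ and then forget that tube. This gives a holomorphic family $Y_t$ in $\mathcal M_g^N(n)$.

An isomorphism $Y_t\to Y_{t'}$ is the identity near $p_0$, and hence everywhere away from the forgotten point. It therefore exists exactly when the lift of

$$(z,\ z^\lambda t't^{-1}z^{-\lambda})$$

extends over $0$. By (2), this happens exactly when $z^\lambda t't^{-1}z^{-\lambda}$ has no pole, that is, when $t't^{-1}\in Q_\lambda$.

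So the family induces an injection of $Q_\lambda\backslash SO_N(\mathbb C)$ into $\mathcal M_g^N(n)$. For $N\ge3$ this quotient is a connected projective quadric of dimension $N-2\ge1$. A function that is holomorphic in families restricts to a holomorphic function on the quadric, and is therefore constant on it. ∎
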